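# Symmetries of the dilated alcove: all root systems, the full symmetry group, and all faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas and Williams found a rotation-equivariant bijection between words and the alcoves of a dilated alcove of type A, and deduced a cyclic sieving phenomenon. We extend the bijection to every irreducible root system and to the full isometry group of the alcove. We also find a uniform sieving product. In types A and C we extend cyclic sieving to faces of every dimension, and in every type we determine the action on all faces. Finally, we define a sweep bijection in every type which specializes to the Thomas–Williams map.

## 1. Introduction

### Setting

Let Φ be an irreducible reduced crystallographic root system of rank $r$ in a Euclidean space $V$. Let $W$ be its Weyl group, $Q$ its **coroot** lattice and $P$ its **coweight** lattice. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\varpi_1,\dots,\varpi_r$ the fundamental weights, and $\theta=\sum n_i\alpha_i$ the highest root. Put $n_0=1$, $I=\{0,\dots,r\}$, and
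$$a_0(x)=1-\langle\theta,x\rangle,\qquad a_i(x)=\langle\alpha_i,x\rangle\quad(i\ge1).$$
Thus $\sum_{i\in I}n_ia_i=1$.

The hyperplanes $\langle\alpha,x\rangle=k$, for $\alpha\in\Phi$ and $k\in\mathbb Z$, cut $V$ into alcoves. The fundamental alcove is $A=\{x: a_i(x)\ge0\text{ for all }i\}$. For $m\ge1$, the hyperplanes triangulate $mA$. Call this triangulation $\Delta_m$, and let $\mathcal Z_m$ be its set of alcoves.

Let $G$ be the isometry group of $A$. It permutes $I$ as the automorphism group of the extended Dynkin diagram. We have $G=\Omega\rtimes\Gamma$, where $\Omega\cong P/Q$ and Γ is the automorphism group of the finite diagram (see [CMP, SGN]). The group $G$ acts on $\Delta_m$ through
$$g_m(x)=m\,g(x/m).$$
A face is *fixed* if it is mapped to itself as a set. The group $G$ also permutes the letters of the words in
$$\mathcal W_m=\Big\{k\in(\mathbb Z/m)^I:\ \sum_{i\in I} n_ik_i=1\Big\}.$$
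We write $[m]_q=1+q+\dots+q^{m-1}$, and $\binom ab_q$ for the Gaussian binomial coefficient.

### Previous results

In type $A_{n-1}$, Ω is cyclic of order $n$, and $G$ is dihedral of order $2n$ for $n\geq3$. These symmetries were studied by Suter [Su] and Berg–Williams–Zabrocki [BWZ]. The strongest results I know are the following.

* **Thomas–Williams [TW1].** In type $A_{n-1}$ there is an Ω-equivariant bijection $\mathcal Z_m\to\mathcal W_m$. (Their words have sum $-1$; negate the letters.) Hence $\mathcal Z_m$ exhibits cyclic sieving, in the sense of [RSW], with the polynomial $\prod_{i=1}^{n-1}[m]_{q^i}$. In [TW2] they used this bijection to invert the modular sweep map.
* **Brunat [Br, Theorem 2.5].** In any type, with $m$ a prime power, an element of Ω fixes no alcove of $\mathcal Z_m$ if its fixed space lies in a hyperplane of the arrangement. Otherwise it fixes $m^d$ alcoves, where $d$ is the dimension of its fixed space.

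Cyclic sieving for the vertices of $\Delta_m$ in type A is the multiset case of [RSW]. For related results on dominant weights, see [KOO].

### New results

Write an alcove as $B=uA$ with $u\in W_a=Q\rtimes W$. Its walls have equations $a_i\circ u^{-1}=0$. The constant terms of these equations form its *wall word*
$$\kappa(B)=\big(a_i(u^{-1}(0))\bmod m\big)_{i\in I}\in\mathcal W_m.$$
In general κ is neither bijective nor equivariant. For $H\le G$, let $o(H)$ be the number of $H$-orbits $O\subseteq I$, and let $d(H)$ be the gcd of the sums $\sum_{i\in O}n_i$.

**Theorem A (all types and the full group).** For every Φ and every $m\geq1$, there is a $G$-equivariant bijection $\mathcal Z_m\to\mathcal W_m$ sending each $B$ into the orbit $G\kappa(B)$. Consequently, a subgroup $H\le G$ fixes exactly $m^{o(H)-1}$ alcoves if $\gcd(m,d(H))=1$, and none otherwise.

In type A this upgrades the Thomas–Williams theorem from the cyclic group to the dihedral group. For cyclic $H\le\Omega$ the count is Brunat's, with an arithmetic criterion replacing his geometric one.

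For $z\in\Omega=P/Q$, put $\chi_i(z)=\exp(2\pi\sqrt{-1}\,\langle\varpi_i,z\rangle)$.

**Theorem B (uniform sieving product).** For every Φ and $m$, the number of alcoves fixed by $z\in\Omega$ is
$$\prod_{i=1}^r[m]_{\chi_i(z)}.$$

So when Ω is cyclic, $\mathcal Z_m$ exhibits cyclic sieving with $\prod_i[m]_{q^{b_i}}$, where the $b_i$ are read from the inverse Cartan matrix:

| Type | $b_1,\dots,b_r$ |
|---|---|
| $A_r$, $C_r$ | $1,2,\dots,r$ |
| $B_r$ | $2,\dots,2,1$ |
| $D_r$, $r$ odd | $2,4,\dots,2r-4,\ r-2,\ r$ |
| $E_6$ | $4,3,5,6,4,2$ |
| $E_7$ | $2,3,4,6,5,4,3$ |

For $D_r$ with $r$ even, the theorem gives bicyclic sieving.

**Theorem C (cyclic sieving in every dimension).** Let Φ have type $A_{n-1}$ or $C_{n-1}$. For $m\geq1$ and $1\le s\le n$, put
$$F_s(q)=\sum_{t=1}^s(-1)^{s-t}q^{m\binom{s-t}2}\binom{s-1}{t-1}_{q^m}\binom{tm+n-1}{n-1}_q .$$

1. The faces of $\Delta_m$ with $s$ vertices exhibit cyclic sieving under Ω with the polynomial $F_s$. That is, an element of order $e$ fixes $F_s(\zeta)$ of them, for any primitive $e$-th root of unity ζ.
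2. $F_s$ has nonnegative integer coefficients, given by formula (7) below.
3. $F_n(q)=q^{(m+1)\binom n2}\prod_{i=1}^{n-1}[m]_{q^i}$.

The Thomas–Williams sieving theorem is the case $s=n$ in type A.

Two further results are stated where they are proved. **Theorem D** (§6) describes the action of $G$ on all faces, for all Φ and $m$. It also gives a product formula for the number of fixed faces under a coprimality hypothesis on $m$. **Theorem E** (§7) constructs sweep bijections in every type. To my knowledge Theorems A–E are new, apart from the special cases and ingredients credited in the text.

## 2. Preliminaries

We use the standard theory of affine Weyl groups [Bo, Ch. V–VI]. Write $\bar v$ for the linear part of an affine map $v$.

The group $\widehat W=P\rtimes\operatorname{Aut}(\Phi)$ permutes the alcoves. Its normal subgroup $W_a$ does so simply transitively, and the stabilizer of $A$ is $G$. The group $W$ acts trivially on $P/Q$. We identify
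$$G\cong\widehat W/W_a=(P/Q)\rtimes\Gamma,\qquad g\mapsto(g(0)+Q,\ \bar gW).$$

The map $v\mapsto v_m$, where $v_m(x)=m\,v(x/m)$, is an injective endomorphism of $\widehat W$. Its image is $\{v:v(0)\in mP\}$. It induces the endomorphism
$$\psi:G\to G,\qquad \psi(z,\gamma)=(mz,\gamma),$$
so that $g_m\in W_a\psi(g)$.

For $g\in G$ and $u\in W_a$, define $u'\in W_a$ by
$$g_mu=u'\psi(g).\tag{1}$$
Evaluate $u'^{-1}g_m=\psi(g)u^{-1}$ at $0$. Since $g_m(0)=m\,g(0)$ and $W$ acts trivially on $P/Q$, we obtain
$$u'^{-1}(0)\equiv\psi(g)\big(u^{-1}(0)\big)-m\,g(0)\pmod{mQ}.\tag{2}$$

Let $v_i$ be the vertex of $A$ opposite the wall $a_i=0$. Then $v_0=0$ and $v_i\in\frac1{n_i}P$. For $\emptyset\ne S\subseteq I$, let $A_S$ be the face spanned by the $v_i$ with $i\in S$. Its stabilizer in $W_a$ is the finite group $W_{I\setminus S}$ generated by the reflections in the walls $a_j=0$ with $j\notin S$.

Every face of the arrangement has the form $uA_S$, with $u\in W_a$, for a unique $S$. We call $S$ its *colour*. By (1), $g_m$ permutes colours as $\psi(g)$ does.

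The map $x\mapsto(a_i(x))_i$ identifies $P/mP$ with $\mathcal W_m$. It turns the affine action of $G$ into permutation of letters. Under this identification,
$$\kappa(uA)=u^{-1}(0)+mP.$$

The linear parts of the $a_i$ give an exact sequence of $G$-modules
$$0\to P\to\mathbb Z^I\xrightarrow{\ k\mapsto\sum n_ik_i\ }\mathbb Z\to0,\tag{3}$$
where $G$ acts on $P$ through linear parts. For $H\le G$, the image of $(\mathbb Z^I)^H$ in $\mathbb Z$ is $d(H)\mathbb Z$. Permutation lattices have trivial first cohomology, so
$$H^1(H,P)\cong\mathbb Z/d(H).\tag{4}$$

## 3. Proof of Theorem A

We first show that κ matches orbits. We then show that matched orbits have conjugate stabilizers.

**Lemma 1.** Let $B,B'\in\mathcal Z_m$.

(a) $\kappa(g_mB)=\psi(g)\kappa(B)$ for all $g\in G$.

(b) ψ restricts to a bijection
$$\{g\in G:g_mB=B'\}\to\{h\in G:h\kappa(B)=\kappa(B')\}.$$

(c) Every $G$-orbit in $\mathcal W_m$ meets $\kappa(\mathcal Z_m)$.

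*Proof.* (a) Reduce (2) modulo $mP$.

(b) Write $B=uA$ and $B'=u'A$ with $u,u'\in W_a$. If $g_mB=B'$, then $g_m=u'\psi(g)u^{-1}$ by (1). Hence $\psi(g)$ determines $g$, which proves injectivity.

Now suppose $h\kappa(B)=\kappa(B')$. Then $u'hu^{-1}$ sends $0$ into $mP$, so it equals $v_m$ for some $v\in\widehat W$. It also sends $B$ to $B'$. Thus $v$ sends $\frac1mB\subseteq A$ to $\frac1mB'\subseteq A$. Since $v$ permutes alcoves, $vA=A$. Therefore $v\in G$ and $\psi(v)=h$.

(c) Let $\lambda\in P$, and let τ be translation by $-\lambda$. The simplex $mA$ is a union of alcoves and a fundamental domain for $mQ\rtimes W$. So there is $v\in W_a$ with $B=v_m\tau A\in\mathcal Z_m$. Write $v_m\tau=uh$ with $u\in W_a$ and $h\in G$. Then $B=uA$, and
$$u^{-1}(0)=h\tau^{-1}v_m^{-1}(0)\equiv h(\lambda)\pmod{mP}.\qquad\square$$

**Lemma 2.** If $H\le G$ fixes an alcove of $\mathcal Z_m$, then $\psi(H)$ is conjugate to $H$ in $G$.

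*Proof.* Let the alcove be $B=uA$. For $g\in H$ we have $g_m=u\psi(g)u^{-1}$. So ψ is injective on $H$, and $\bar u$ intertwines the linear actions of $\psi(H)$ and $H$ on $P$. By (4), $d(H)=d(\psi(H))$. Call this number $d$.

The word $\kappa(B)$ is constant on $\psi(H)$-orbits and has weighted sum $1$ modulo $m$. Hence $\gcd(m,d)=1$.

Put $H_0=H\cap\Omega$, and let $\Gamma_0$ be the image of $H$ in Γ. There is a cocycle $c:\Gamma_0\to\Omega/H_0$ such that
$$H=\{(z,\gamma):\gamma\in\Gamma_0,\ z\in c(\gamma)\}.$$
Injectivity of ψ on $H$ gives $mH_0=H_0$. So $\psi(H)$ has the same description with $mc$ in place of $c$.

Conjugation by $y\in\Omega$ sends $(z,\gamma)$ to $(z+y-\gamma y,\gamma)$. It therefore suffices to prove $(m-1)[c]=0$ in $H^1(\Gamma_0,\Omega/H_0)$. We use two facts.

* $d[c]=0$. The map $g\mapsto g(0)$ is a cocycle $H\to P$. By (4), there is $x\in P$ with $d\,g(0)=\bar gx-x$ for all $g\in H$. Reduce this equation modulo $Q$ and then modulo $H_0$.
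* $2[c]=0$. Outside type $D_4$ we have $|\Gamma_0|\le2$. In type $D_4$ we have $2\Omega=0$.

If $m$ is odd, the second fact finishes the proof. If $m$ is even, then $d$ is odd, and the two facts give $[c]=0$. □

*Proof of Theorem A.* By Lemma 1, κ induces a bijection from the $G$-orbits on $\mathcal Z_m$ to the $G$-orbits on $\mathcal W_m$. Moreover, if $B$ has stabilizer $H$, then $\kappa(B)$ has stabilizer $\psi(H)$.

Choose one alcove $B$ in each orbit. By Lemma 2, some $k\in G\kappa(B)$ has exactly the same stabilizer as $B$. The maps $g_mB\mapsto gk$ together form the required bijection.

The $H$-fixed words are the solutions of one linear congruence in $o(H)$ unknowns. Its right side is $1$, and its coefficients have gcd $d(H)$. This gives the count. □

The bijection on orbits is canonical, but its lift depends on the choices of $B$ and $k$. Taking both lexicographically least gives an explicit rule.

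## 4. Proof of Theorem B

The following lemma is a standard consequence of the invariant theory of $W$ on a maximal torus. We include a proof.

**Lemma 3.** For $z\in\Omega$, the eigenvalues of $\bar z$ on $V\otimes\mathbb C$ are $\chi_1(z),\dots,\chi_r(z)$.

*Proof.* Write $e^\mu(x)=\exp(2\pi\sqrt{-1}\langle\mu,x\rangle)$ and $f_i=\sum_{\mu\in W\varpi_i}e^\mu$. We have $\bar z\in W$, and all $\mu\in W\varpi_i$ are congruent modulo the root lattice. Hence $f_i\circ z=\chi_i(z)f_i$.

The Jacobian $\det(\partial_{\alpha_j^\vee}f_i)$ is a $W$-anti-invariant exponential sum. It has a nonzero term in $e^\rho$, where $\rho=\sum\varpi_i$, and all its other exponents are lower in dominance order. It is therefore a nonzero constant multiple of the Weyl denominator $\prod_{\alpha>0}\sin\pi\langle\alpha,x\rangle$.

In particular, the Jacobian is nonzero at the barycentre $b$ of $A$, which $z$ fixes. So the differentials $(df_i)_b$ form a basis of $V^*\otimes\mathbb C$, and they satisfy $(df_i)_b\circ\bar z=\chi_i(z)(df_i)_b$. □

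By (3), the permutation representation $\mathbb C^I$ is the sum of $V\otimes\mathbb C$ and a trivial representation. Let $\ell_1,\dots,\ell_o$ be the cycle lengths of $z$ on $I$. Lemma 3 gives
$$m\prod_{i=1}^r[m]_{\chi_i(z)}=\prod_{j=1}^o\ \prod_{\omega^{\ell_j}=1}[m]_\omega .$$
The inner product is $m$ if $\gcd(m,\ell_j)=1$, and $0$ otherwise. The order $e$ of $z$ is the least common multiple of the $\ell_j$. So the product in Theorem B equals $m^{o-1}$ if $\gcd(m,e)=1$, and $0$ otherwise.

By Theorem A, it remains to show that $d=d(\langle z\rangle)$ equals $e$. The orbit of the node $0$ has size dividing $e$, and $n_i=1$ on this orbit. Hence $d\mid e$. Conversely, (4) gives $d\,z(0)\in(\bar z-1)P\subseteq Q$, so $e\mid d$. □

## 5. Proof of Theorem C

Types $A_{n-1}$ and $C_{n-1}$ share two features.

First, the vertices of $A$ form an affine basis of a $\widehat W$-stable lattice Λ. In type A, take $\Lambda=P$. In type C, with roots $\pm e_i\pm e_j$ and $\pm2e_i$, we have $v_i=\frac12(e_1+\dots+e_i)$ and $\Lambda=\frac12\mathbb Z^{n-1}$. It follows that the vertices of every alcove form an affine basis of Λ.

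Second, Ω is cyclic. It acts on $I$ by rotations in type A, and is generated by $i\mapsto n-1-i$ in type C.

**Lemma 4.** Let $z\in\Omega$ have order $e$, and let ζ be a primitive $e$-th root of unity. Let $S\subseteq I$ be $z$-stable of size $s\geq1$. For $t\ge1$, the number of $z$-invariant maps $S\to\mathbb Z_{>0}$ with sum $t$ is $\binom{t-1}{s-1}_\zeta$.

*Proof.* Suppose all cycles of $z$ on $S$ have length $e$. Then the number is $\binom{t/e-1}{s/e-1}$ if $e\mid t$, and $0$ otherwise.

The only other possibility is that $e=2$ and $z$ has exactly one fixed point in $S$. Then the number is $\binom{\lfloor(t-1)/2\rfloor}{(s-1)/2}$.

Both answers agree with the $q$-Lucas formula
$$\binom{ae+b}{a'e+b'}_\zeta=\binom a{a'}\binom b{b'}_\zeta\qquad(0\le b,b'<e).\qquad\square$$

By $q$-binomial inversion, the definition of $F_1,\dots,F_n$ is equivalent to the unitriangular system
$$\binom{tm+n-1}{n-1}_q=\sum_{s=1}^nF_s(q)\binom{t-1}{s-1}_{q^m},\qquad 1\le t\le n.\tag{5}$$

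**Part 1.** Let $z$ and ζ be as in Lemma 4. Let $N_s$ be the number of faces with $s$ vertices fixed by $z_m$. We count the $z_m$-fixed points of $L_t=mA\cap\frac1t\Lambda$ in two ways.

The points of $L_t$ are $\frac1t\sum c_iv_i$, with integers $c_i\ge0$ of sum $tm$. The map $z_m$ permutes the $c_i$ as $z$ permutes $I$. Adding $1$ to each $c_i$ and applying Lemma 4 gives $\binom{tm+n-1}{n-1}_\zeta$ fixed points.

On the other hand, each point of $L_t$ lies in the relative interior of a unique face, and this face is fixed if the point is. By the affine basis property, the points of $L_t$ in the relative interior of a face are $\frac1t\sum c_vv$. Here $v$ runs over the vertices of the face, and the $c_v$ are positive integers with sum $t$.

On a fixed face, $z_m$ permutes the vertices as $\psi(z)$ permutes their colours. The element $\psi(z)$ is the $m$-th power of $z$, so it has the same order as $\zeta^m$. By Lemma 4, a fixed face with $s$ vertices contributes $\binom{t-1}{s-1}_{\zeta^m}$ fixed points. Hence
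$$\binom{tm+n-1}{n-1}_\zeta=\sum_{s=1}^nN_s\binom{t-1}{s-1}_{\zeta^m}.\tag{6}$$
This is the unitriangular system (5) at $q=\zeta$. Therefore $N_s=F_s(\zeta)$.

**Part 2.** We use the division-with-remainder argument familiar from the flag major index. For $x\in\{0,\dots,m-1\}^{n-1}$, set $x_n=0$ and define
$$D(x)=\{1\leq i<n:x_i>x_{i+1}\},\qquad \delta(x)=|D(x)|,$$
$$\operatorname{wt}(x)=\sum_ix_i+m\sum_{i\in D(x)}(n-1-i).$$

For any $t\ge1$, the left side of (5) counts integer sequences $0\le y_1\le\dots\le y_{n-1}\le y_n=tm$ with weight $q^{y_1+\dots+y_{n-1}}$. Write $y_i=mk_i+x_i$ with $0\le x_i<m$. The conditions become $0\le k_1\le\dots\le k_n=t$, with $k_i<k_{i+1}$ for $i\in D(x)$. Subtracting $|\{i\in D(x):i<j\}|$ from each $k_j$ gives
$$\binom{tm+n-1}{n-1}_q=\sum_xq^{\operatorname{wt}(x)}\binom{t-1+n-\delta(x)}{n-1}_{q^m}.$$

The $q$-Vandermonde identity says that
$$\binom{t-1+n-\delta}{n-1}_{q^m}=\sum_{s=1}^nq^{m(s-1)(s-\delta)}\binom{n-\delta}{n-s}_{q^m}\binom{t-1}{s-1}_{q^m}.$$
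By uniqueness of the solution of (5),
$$F_s(q)=\sum_{x:\ \delta(x)\le s}q^{\operatorname{wt}(x)+m(s-1)(s-\delta(x))}\binom{n-\delta(x)}{n-s}_{q^m}.\tag{7}$$
This proves nonnegativity. It also shows that (5) holds for every $t\ge1$.

**Part 3.** Put $X=q^{mt}$. Since (5) holds for all $t\geq1$, it gives an identity of polynomials in $X$:
$$\prod_{i=1}^{n-1}\frac{1-Xq^i}{1-q^i}=\sum_{s=1}^nF_s(q)\prod_{i=1}^{s-1}\frac{1-Xq^{-mi}}{1-q^{mi}}.$$
Compare the coefficients of $X^{n-1}$. □

The power of $q$ in Part 3 does not affect sieving. Indeed, if $\prod_i[m]_{\zeta^i}\neq0$, then $\gcd(m,e)=1$, and then $e$ divides $(m+1)\binom n2$.

**Example.** In type $A_3$ with $m=2$, a rotation of order 4 fixes no vertex and no alcove. However, $F_2(q)=\binom73_q-\binom53_q$ has $F_2(\sqrt{-1})=1$. The fixed edge is the diagonal that triangulates the central octahedron.

## 6. Faces in every type

**Theorem D.** Let Φ and $m$ be arbitrary. Let $\emptyset\ne S\subseteq I$, $J=I\setminus S$, $g\in G$ and $h=\psi(g)$.

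(a) The map $uA_S\mapsto W_J\cdot(u^{-1}(0)+mQ)$ is a bijection from the faces of $\Delta_m$ of colour $S$ to the $W_J$-orbits on $Q/mQ$. Under these bijections, $g_m$ sends $S$ to $hS$ and acts on orbits by
$$\lambda\mapsto g*\lambda:=h(\lambda)-m\,g(0).$$
So $g$ fixes no face of colour $S$ unless $hS=S$. If $hS=S$, the number it fixes is
$$\frac1{|W_J|}\sum_{w\in W_J}\big|\{\lambda\in Q/mQ:\ w(g*\lambda)=\lambda\}\big|.\tag{8}$$

(b) Suppose that $hS=S$ and that $m$ is coprime to $N=|\Omega|\cdot\operatorname{ord}(g)\cdot\prod_in_i$. Choose homogeneous basic invariants $p_1,\dots,p_r$ for the linear action of $W_J$ on $V\otimes\mathbb C$ such that $p_i\circ\bar h=\varepsilon_ip_i$. Let $d_i=\deg p_i$. Then the number of faces of colour $S$ fixed by $g$ is
$$\prod_{i:\ \varepsilon_i=1}\frac{m+d_i-1}{d_i}.$$

Such invariants exist because $\bar h$ has finite order and normalizes the linear action of $W_J$. The use of $Q/mQ$, and the orbit counts for $g=1$, follow Haiman [Ha] and Sommers [So]. The new content is the action of $G$.

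*Proof.* (a) The simplex $mA$ is a strict fundamental domain for $mQ\rtimes W$. So its faces of colour $S$ correspond to the double cosets $(mQ\rtimes W)\backslash W_a/W_J$. The map $u\mapsto u^{-1}(0)$ identifies $(mQ\rtimes W)\backslash W_a$ with $Q/mQ$. This gives the bijection, and (1) and (2) give the action.

In the sum (8), a point λ is counted $|\operatorname{Stab}_{W_J}(\lambda)|$ times if its orbit is stable under $g*$, and not at all otherwise. So (8) counts the stable orbits.

(b) We first make an observation.

> Suppose $y\in\widehat W$ has a fixed point in $V$, and its image in $\widehat W/W_a$ has order dividing $\operatorname{ord}(g)$. Then $y$ fixes a point of $\frac1NQ$.

Indeed, $y$ stabilizes the face containing the fixed point in its relative interior. It permutes the vertices of that face as its image permutes their colours, so the cycle lengths divide $\operatorname{ord}(g)$. A vertex of colour $i$ lies in $\frac1{n_i|\Omega|}Q$. The barycentre of one cycle is therefore a fixed point in $\frac1NQ$.

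Since $\gcd(m,|\Omega|)=1$, we have $Q/mQ=P/mP$, and $g*$ acts there as $h$. Fix $w\in W_J$ and put $y=wh$. We claim that $y$ has exactly $m^{\dim V^{\bar y}}$ fixed points on $Q/mQ$.

The map $y$ fixes the barycentre of $A_S$, so it fixes some $p\in\frac1NQ$. Choose $N'$ with $NN'\equiv1\pmod m$, and put $\lambda_0=NN'p\in Q$. Then
$$y(\lambda_0)-\lambda_0=(1-NN')\,y(0)\in mP.$$
Thus $y$ has a fixed point on $Q/mQ$. Consequently it has as many fixed points there as $\bar y$ does.

Now suppose $\lambda\in Q$ and $\lambda-\bar y\lambda=m\nu$ with $\nu\in Q$. The map $x\mapsto\bar yx+\nu$ fixes $\lambda/m$. Its image in $\widehat W/W_a$ is the Γ-component of $g$. By the observation, it fixes some $p'\in\frac1NQ$. The vector $N\lambda-mNp'\in Q$ is then fixed by $\bar y$ and is congruent to $N\lambda$ modulo $mQ$.

As $N$ is invertible modulo $m$, the fixed subgroup of $\bar y$ on $Q/mQ$ is the image of $Q^{\bar y}$. This lattice is a direct summand of $Q$ of rank $\dim V^{\bar y}$. The claim follows.

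By Solomon's theorem [Sol], the $W_J$-invariant polynomial differential forms are $\mathbb C[p_1,\dots,p_r]\otimes\bigwedge(dp_1,\dots,dp_r)$. Taking the bigraded trace of $\bar h$ on them gives
$$\frac1{|W_J|}\sum_{w\in W_J}\frac{\det(1-Y\bar w\bar h)}{\det(1-X\bar w\bar h)}=\prod_{i=1}^r\frac{1-\varepsilon_iYX^{d_i-1}}{1-\varepsilon_iX^{d_i}}.$$
Put $Y=X^m$ and let $X\to1$. By the claim, the left side tends to (8). The right side tends to the stated product. □

**Example.** In type $E_7$, let $S$ consist of the trivalent node. Then $W_J$ has type $A_3\times A_3\times A_1$, and the nontrivial element of Ω exchanges the two $A_3$ factors. For $\gcd(m,6)=1$, it fixes $(m+1)^2(m+2)(m+3)/48$ vertices of this colour.

For lower-dimensional faces outside the hypotheses of Theorems C and D(b), the exact formula (8) still holds, but I do not have a closed form.

## 7. A sweep bijection in every type

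We now generalize the particular map used by Thomas and Williams. The tool is the following affine analogue of a theorem of Waldspurger.

**Meinrenken's theorem** [Me, Theorem 1.2]. Let $A^\circ$ be the interior of $A$. The sets $(\mathrm{id}-u)(A^\circ)$, for $u\in W_a$, are pairwise disjoint and cover $V$.

After conjugating by $W_a$ and changing signs, this reads as follows.

> **(M)** For every alcove $B$ and every $\eta\in V$, there is exactly one pair $(w,\nu)\in W\times Q$ such that $wx-x=\eta+\nu$ for some $x\in B^\circ$.

Call $\xi\in V$ *generic* if $\langle w\varpi_i,\xi\rangle\notin\mathbb Z$ for all $w\in W$ and all $i$.

**Theorem E.** Let ξ be generic. For each alcove $B$, there is a unique pair $(w,x)\in W\times B$ with $wx-x\in\xi+Q$. The map
$$\sigma_\xi:\mathcal Z_m\to(\xi+Q)/mQ,\qquad B\mapsto wx-x,$$
is a bijection. It satisfies $\sigma_{\bar g\xi}(g_mB)=\bar g\,\sigma_\xi(B)$ for all $g\in G$.

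*Proof.* Let $E=\{(w,x)\in W\times V:wx-x\in\xi+Q\}$, and let $(w,x)\in E$.

First, $w-1$ is invertible. Otherwise $w$ lies in a proper parabolic subgroup, so it fixes some $\mu\in W\varpi_i$. Then $\langle\mu,wx-x\rangle=0$, which forces $\langle\mu,\xi\rangle\in\mathbb Z$. This contradicts genericity. Since $w$ is orthogonal without eigenvalue $1$, we also get $\det w=(-1)^r$.

Second, $x$ lies on no hyperplane of the arrangement. If $\langle\alpha,x\rangle\in\mathbb Z$, then $s_\alpha x\equiv x\pmod Q$, so $(ws_\alpha,x)\in E$. This is impossible because $\det(ws_\alpha)=-\det w$.

By (M) and these two facts, each alcove contains the point $x$ of exactly one pair in $E$. Thus $\mathcal Z_m$ is in bijection with $E_m=\{(w,x)\in E:x\in mA^\circ\}$.

Now dilate (M) by $m$, and use again that $w-1$ is invertible. For each $\eta\in\xi+Q$, exactly one pair in $E_m$ satisfies $wx-x\in\eta+mQ$. Hence $\sigma_\xi$ is bijective.

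Finally, put $w'=\bar gw\bar g^{-1}\in W$. Then
$$(w'-1)(g_mx)=\bar g(wx-x)+m(w'-1)g(0)\equiv\bar g(wx-x)\pmod{mQ}.$$
So $(w',g_mx)$ is the pair attached to $g_mB$ and the generic vector $\bar g\xi$. □

**Specialization to type A.** Take $V=\mathbb R^n/\mathbb R(1,\dots,1)$ and
$$mA=\{y_0\le\dots\le y_{n-1}\le y_0+m\}.$$
The vector $\xi=(-1,0,\dots,0)$ is generic, and $(\xi+Q)/mQ$ is the set of words with sum $-1$ modulo $m$. The coset $\xi+Q$ is $W$-stable, so $\sigma_\xi$ carries the action of Ω to rotation of words.

Normalize $y_0=0$. The barycentres of the alcoves in $mA$ are the increasing rearrangements $y$ of the sequences $(x_i+i/n)_{0\le i<n}$, where $x_0=0$ and $x_1,\dots,x_{n-1}\in\{0,\dots,m-1\}$. Put $x_n=-1$. Let $w$ be the permutation that replaces each entry $x_i+i/n$ of $y$ by $x_{i+1}+(i+1)/n$.

Modulo $\mathbb R(1,\dots,1)$, the vector $wy-y$ has the integer entries $x_{i+1}-x_i$, and these sum to $-1$. Hence $\sigma_\xi$ lists the differences $x_{i+1}-x_i\bmod m$ in lexicographic order of $(x_i,i)$. This is exactly the map $f\circ p$ of [TW1, §§7 and 9]. The bijectivity of that map, which is the hard step of [TW1], is therefore one case of Theorem E.
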